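\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mbT}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bQ}{\mathbb{Q}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

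\title{Quenched limit behaviour of random walks on $\mbZ^m$\\ with a two-sided ergodic membrane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the simple random walk on $\mbZ^m$, $m\geq 2$, perturbed on a hyperplane. The jump from the hyperplane depends on the position and on the side of arrival, and may include a slide. For periodic perturbations, Bogdanskii, Pavlyukevich and Pilipenko proved convergence to a skew Brownian motion with a tangential drift proportional to its local time. We prove this convergence for almost every realization of an arbitrary stationary ergodic perturbation that satisfies a moment condition. Mixing, ellipticity, reversibility and smallness are not assumed. The main step is the construction of an invariant density for the membrane seen from the walker. It rests on a uniform integrability estimate for nonnegative solutions of $(-\Delta)^{1/2}f=\dv V$ with $V\in L^1$. For $m\geq 3$ we also show that no polynomial moment can replace our moment condition.
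\end{abstract}

\section{Introduction}

A thin interface can change the large-scale motion of a diffusing particle even though the particle spends almost no time on it. It may favour one direction of crossing, and it may carry the particle along itself. Filters, cell walls and contact surfaces in composites are rarely regular. It is therefore natural to ask whether a disordered interface still has a deterministic macroscopic description.

The basic microscopic model is the simple symmetric random walk $S$ on $\mbZ^m$. By Donsker's theorem,
\[
\Big(\frac{S([nt])}{\sqrt n}\Big)_{t\geq 0}\Rightarrow \frac{1}{\sqrt m}\,(W(t))_{t\geq 0},
\]
where $W$ is a standard Brownian motion in $\mbR^m$. A membrane is introduced by changing the transition probabilities on the hyperplane $H=\{0\}\times\mbZ^{m-1}$. Bogdanskii, Pavlyukevich and Pilipenko \cite{BPP} studied membranes that are \emph{two-sided}, in the sense that the jump from $H$ depends on the side of arrival, and that allow \emph{slides} along $H$. Their main theorem concerns periodic membranes. The normal coordinate then converges to a skew Brownian motion, and the tangential coordinates acquire a drift proportional to its local time. They also treated random membranes, but only one-sided ones without slides, and under a uniform law of large numbers that is stronger than ergodicity.

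In this paper we remove periodicity from their main theorem and keep both the two sides and the slides. The membrane is a stationary ergodic random field, the jumps from it may be unbounded in all coordinates, and the convergence holds for almost every realization. The periodic theorem is the special case of a finite probability space. To our knowledge the result is new already for $m=2$ and independent nearest-neighbour slides.

The slides are the source of the difficulty. Without them, the successive points at which the walker meets $H$ form a random walk that does not depend on the membrane. With them, these points form a non-reversible random walk in a random environment. Its jumps have Cauchy-type tails, and the slides add a drift of the same order on every scale. In general this walk has no explicit invariant measure, and it must be shown that it does not concentrate on a sparse set of atypical sites.

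On the line, skew Brownian limits of perturbed walks go back to Harrison and Shepp \cite{HS}. Finite membranes and more general steps were treated by Pilipenko and Pryhod'ko \cite{PP} and by Iksanov and Pilipenko \cite{IP}; see the recent survey by Pilipenko \cite{Pil}. Periodic boundary conditions for diffusions were homogenized by Tanaka \cite{Tan} and by Barles et al.\ \cite{BDLS}. Rhodes \cite{Rho} considered reflected diffusions in stationary media of divergence form. Feldman, Kim and Souganidis \cite{FKS} homogenized random Dirichlet and Neumann data for nonlinear equations under mixing conditions, and pointed to the lack of a boundary version of the Alexandrov--Bakelman--Pucci inequality in their setting. In planar domains, rough oblique reflection can be handled by complex analysis, see Burdzy et al.\ \cite{BCMR}.

We follow the periodization scheme that Papanicolaou and Varadhan \cite{PV} and Lawler \cite{Law} devised for balanced environments, and the method of the environment seen from the particle, see Kozlov \cite{Koz}. In the balanced case the scheme relies on the Alexandrov--Bakelman--Pucci inequality. Here its place is taken by Theorem \ref{t:ui}, which we have not found in the literature. On a one-dimensional torus that theorem follows from the classical $L\log L$ theorem for nonnegative functions with integrable conjugate function, see Stein \cite{Ste}. In higher dimensions it was suggested by the theorem of De Philippis and Rindler \cite{DPR} on measures that satisfy a linear differential constraint. Quantitative results of this kind under other hypotheses are due to Arroyo-Rabasa et al.\ \cite{ADHRS} and Guerra et al.\ \cite{GRS}.

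\medskip
\noindent\textbf{Notation.} We put $d=m-1$. The symbol $\Rightarrow$ denotes weak convergence in the Skorokhod $J_1$-topology, $|\cdot|$ is the Euclidean norm, $|\cdot|_1$ is the $\ell^1$-norm, and $\#A$ is the cardinality of $A$. We use the function
\[
\ell(a):=\big(2+\log(1/a)\big)^{-1/2},\quad a\in(0,1],\qquad \ell(0):=0 .
\]
Differentiation shows that $\ell^2$ is increasing and concave on $[0,1]$.

\section{Two-sided ergodic membrane: the model and the main result}\label{s:model}

Let $m\geq 2$. As in \cite{BPP}, we split each point $(0,y)\in H$ into two states $(-0,y)$ and $(+0,y)$. The sign $s\in\{-,+\}$ of such a state is called its \emph{side}.

Let $(\Omega,\mathcal F,\bP)$ be a probability space with a measure preserving action $(\theta_y)_{y\in\mbZ^d}$ of $\mbZ^d$. For each $\omega\in\Omega$ and each side $s$, let $\kappa(\omega,s;\cdot)$ be a probability distribution on $(\mbZ\setminus\{0\})\times\mbZ^d$ that depends measurably on $\omega$. For fixed $\omega$ we define a Markov chain $Z=(X,Y)$ by two rules.
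\begin{itemize}
\item From $(x,y)$ with $|x|\geq1$, the chain moves to each of the $2m$ neighbours with probability $1/(2m)$. A step from $(\pm1,y)$ to the membrane leads to $(\pm0,y)$.
\item From $(s0,y)$, the chain jumps to $(h,y+w)$ with probability $\kappa(\theta_y\omega,s;h,w)$.
\end{itemize}
We call $h$ the \emph{exit height} and $w$ the \emph{slide}. The law of the chain started at $z$ is denoted by $\P^\omega_z$. When $Z$ is regarded as a process in $\mbZ^m$, we identify $\pm0$ with $0$. The mean size of the jump from the origin is measured by
\[
J(\omega):=\max_{s}\sum_{h,w}\big(|h|+|w|_1\big)\,\kappa(\omega,s;h,w).
\]
We make three assumptions.

\medskip
\noindent\textbf{A}$_{\rm erg}$. The action $(\theta_y)$ is ergodic.

\medskip
\noindent\textbf{A}$_{\rm mom}$. There is $p>2$ such that $\bE\exp(J^p)<\infty$.

\medskip
\noindent\textbf{A}$_{\rm perm}$. The membrane can be crossed in at least one direction: for some side $s$,
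\[
\bP\big(\kappa(\omega,s;\{\sgn h=-s\})>0\big)>0 .
\]

Assumption \textbf{A}$_{\rm mom}$ holds, in particular, if $J$ is bounded. The jump at any given site needs only a first moment.

Let $\tau_0<\tau_1<\cdots$ be the times at which $Z$ is on the membrane; they are a.s.\ finite. Let $s_k$ be the side at time $\tau_k$, and let $(h_k,w_k)=Z(\tau_k+1)-Z(\tau_k)$. Denote by $q_k(y)$ the probability that the simple random walk started at $(k,0)$, $k\geq 1$, first hits $H$ at $(0,y)$, and put $q=q_1$. Then $q_k=q^{*k}$, and $q_k$ is symmetric and positive everywhere. The \emph{membrane seen from the walker},
\[
\bar\omega_k:=(\theta_{Y(\tau_k)}\omega,\,s_k),\qquad k\geq0,
\]
is a Markov chain on $\bar\Omega=\Omega\times\{-,+\}$ with transition operator
\[
\Pi g(\omega,s)=\sum_{h,w,y}\kappa(\omega,s;h,w)\,q_{|h|}(y)\,g(\theta_{w+y}\omega,\sgn h).
\]
For a probability measure $\bQ$ on $\bar\Omega$, let $\bar\bQ$ be its marginal on $\Omega$. We call $\bQ$ \emph{admissible} if it is $\Pi$-invariant and $\bar\bQ\ll\bP$. We write
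\[
\bE_\bQ G:=\int\sum_{h,w}G(\bar\omega,h,w)\,\kappa(\bar\omega;h,w)\,\bQ(\di\bar\omega).
\]
The \emph{effective permeability} and the \emph{effective slide} are
\begin{equation}\label{e:gc}
\gamma:=\frac{\bE_\bQ h}{\bE_\bQ|h|}\in[-1,1],\qquad c:=\frac{\bE_\bQ w}{\bE_\bQ|h|}\in\mbR^d,
\end{equation}
where $\bQ$ is the measure from part (i) of the theorem below.

Let $W=(W_X,W_Y)$ be a standard Brownian motion in $\mbR\times\mbR^d$, and let
\begin{equation}\label{e:limit}
X^\gamma(t)=W_X(t)+\gamma L(t),\qquad Y^c(t)=W_Y(t)+cL(t),\qquad t\geq 0,
\end{equation}
where $L$ is the symmetric local time of $X^\gamma$ at zero. By Harrison and Shepp \cite{HS}, for $|\gamma|\leq1$ the first equation has a pathwise unique strong solution, the skew Brownian motion. Finally, let $K(n):=\#\{k\colon\tau_k<n\}$ and
\[
X_n(t):=\frac{X([nt])}{\sqrt n},\qquad Y_n(t):=\frac{Y([nt])}{\sqrt n},\qquad K_n(t):=\frac{K([nt])}{\sqrt n}.
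\]

\begin{thm}\label{t:main}
Assume \emph{\textbf{A}$_{\rm erg}$}, \emph{\textbf{A}$_{\rm mom}$} and \emph{\textbf{A}$_{\rm perm}$}.

\emph{(i)} There is exactly one admissible measure $\bQ$. Its marginal $\bar\bQ$ is equivalent to $\bP$, $\int J\,\di\bar\bQ<\infty$, and
\begin{equation}\label{e:modulus}
\bar\bQ(A)\leq C\,\ell(\bP(A)),\qquad A\in\mathcal F,
\end{equation}
where $C$ depends only on $m$, $p$ and $\bE\exp(J^p)$.

\emph{(ii)} For $\bP$-almost every $\omega$ and every initial state $z$, under $\P^\omega_z$,
\[
(X_n,Y_n,K_n)\Rightarrow\frac1{\sqrt m}\Big(X^\gamma,\,Y^c,\,\frac{L}{\bE_\bQ|h|}\Big),\qquad n\to\infty,
\]
with the deterministic parameters \eqref{e:gc}.
\end{thm}

Thus only the pair $(\gamma,c)$ survives in the scaling limit. It is computed from the membrane as the walker samples it, and this is in general different from the spatial average.

\begin{rem}\label{r:imp}
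Assumption \textbf{A}$_{\rm perm}$ only serves to make the limit independent of the starting side. If it fails, a walk started on the side $s$ never uses $\kappa(\omega,-s;\cdot)$. We may then replace this kernel by $\kappa(\omega,s;\cdot)$ and apply the theorem. This gives (ii) with $\gamma=\pm1$ according to the side $s$, and with $c$ depending on $s$.
\end{rem}

\begin{exa}[Periodic membranes]
Let $\Omega=\prod_{i=1}^d\mbZ/k_i\mbZ$ with the uniform measure and the action by translations, and let $h=\pm1$. Then \textbf{A}$_{\rm mom}$ says that the slides have finite means, and ``almost every'' means ``every''. The measure $\bQ$ is the stationary law of a finite chain, and $\gamma$ and $c$ are the stationary means of the exit direction and of the slide. Together with Remark \ref{r:imp}, this is the main theorem of \cite{BPP}.
\end{exa}

\begin{exa}[Disordered membranes]
Attach to the sites of $H$ independent, identically distributed pairs of jump laws with uniformly bounded first moments, and suppose that crossing is possible. Then Theorem \ref{t:main} applies. The laws may be degenerate: a site may, for instance, move the walker deterministically to a neighbouring site and reflect it. The theorem applies equally to quasi-periodic membranes, where $\theta$ is an ergodic rotation of a torus and $\kappa$ is merely measurable with bounded $J$.
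\end{exa}

\begin{exa}[No slides]
Let $w=0$ and $h=\pm1$. The density $\rho=\di\bar\bQ/\di\bP$ then satisfies $\rho=\sum_yq(y)\rho\circ\theta_y$. By Jensen's inequality for $\sqrt{1+\rho^2}$ it is shift invariant, so $\bar\bQ=\bP$. If the probability $p_+(\omega)$ of $h=+1$ does not depend on the side, we get $\gamma=2\bE p_+-1$ and $c=0$. This is the formula of \cite[Section 5]{BPP}, now for every stationary ergodic field $p_+$.
\end{exa}

The idea of the proof is the following. Wrap the membrane on a large torus and consider a stationary law of the visited sites. One cycle of the walk consists of a slide and an excursion. The slide changes the law by the divergence of a flux whose total mass is at most the mean slide. The excursion acts by convolution with $q$, and $1-\hat q(\xi)\sim|\xi|$ near the origin. Stationarity therefore becomes a lattice version of $(-\Delta)^{1/2}f=\dv V$ with $V$ bounded in $L^1$. The two sides play no role in this equation. We show that its nonnegative solutions are uniformly integrable, whatever the size of the torus. This yields $\bQ$, and then a law of large numbers for the jumps.

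Section \ref{s:ui} contains the uniform integrability estimate. Theorem \ref{t:main} is proved in Section \ref{s:proof}. In Section \ref{s:heavy} we show that it fails for $m\geq3$ if \textbf{A}$_{\rm mom}$ is replaced by a polynomial moment condition.

\section{Uniform integrability for the half-Laplacian and its lattice version}\label{s:ui}

In this section $C$ denotes constants that depend only on $d$. Let $\mbT=\mbR^d/N\mbZ^d$, and let $\av{g}$ be the mean value of $g$ over $\mbT$. The operator $(-\Delta)^{1/2}$ is the Fourier multiplier $|\xi|$.

\begin{thm}\label{t:ui}
Let $f\colon\mbT\to[0,\infty)$ and $V\colon\mbT\to\mbR^d$ be trigonometric polynomials such that $(-\Delta)^{1/2}f=\dv V$. Then for every Borel set $A\subseteq\mbT$,
\[
\av{f\1_A}\leq C\big(\av f+\av{|V|}\big)\,\ell(\av{\1_A}).
\]
\end{thm}

For $d\geq2$ the field $V$ may contain an arbitrary divergence-free part. The hypothesis therefore gives no direct $L^1$ bound on the Riesz transforms of $f$.

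\begin{proof}
1. By homogeneity we may assume that $\av f+\av{|V|}=1$. Put
\[
F:=f+\sqrt{1+|V|^2}.
\]
This function is smooth, $F\geq1$, $\av F\leq2$, and $f^2+|V|^2\leq F^2$. Let $u$, $v$, $U$ be the bounded harmonic extensions of $f$, $V$, $F$ to $\{(r,y)\colon r\geq0,\ y\in\mbT\}$. Then $U\geq1$. The extensions are smooth up to the boundary, and as $r\to\infty$ they converge to their mean values exponentially fast, together with all derivatives.

In this proof $\nabla$ and $\Delta$ act on $(r,y)$, while $\nabla_y$, $\Delta_y$ and $\dv$ act on $y$ only. The hypothesis gives $\partial_ru=-(-\Delta_y)^{1/2}u=-\dv v$. Hence
\begin{equation}\label{e:CR}
\partial_ru=-\dv v,\qquad \Delta_yu=-\partial_r^2u=\dv\partial_rv .
\end{equation}
Write $I[G]:=\int_0^\infty r\av{G(r,\cdot)}\,\di r$. If $G$ is a smooth function of $(u,v,U)$, then $\av{\Delta G}=\partial_r^2\av G$, and integration by parts yields Green's formula
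\begin{equation}\label{e:green}
I[\Delta G]=\av{G(0,\cdot)}-\lim_{r\to\infty}\av{G(r,\cdot)} .
\end{equation}

2. Fix $\delta\in(0,1/4]$. Since $\Delta U^{1-2\delta}=-2\delta(1-2\delta)U^{-1-2\delta}|\nabla U|^2$, formula \eqref{e:green} gives
\begin{equation}\label{e:en1}
I\big[U^{-1-2\delta}|\nabla U|^2\big]=\frac{\av F^{1-2\delta}-\av{F^{1-2\delta}}}{2\delta(1-2\delta)}\leq\frac1\delta .
\end{equation}
Put $\alpha:=u/U$ and $b:=v/U$. For every harmonic $g$ we have $\Delta(g^2/U)=2U|\nabla(g/U)|^2$. Apply this to $u$ and to the components of $v$. By \eqref{e:green},
\begin{equation}\label{e:en2}
I\big[U(|\nabla\alpha|^2+|\nabla b|^2)\big]\leq\frac12\Big\langle\frac{f^2+|V|^2}{F}\Big\rangle\leq1 .
\end{equation}

3. Now we use the equation. Multiply the second identity in \eqref{e:CR} by $U^{-\delta}$ and integrate by parts in $y$. For every $r$ we obtain
\[
\av{U^{-1-\delta}\,\nabla_yU\cdot\nabla_yu}=\av{U^{-1-\delta}\,\nabla_yU\cdot\partial_rv}.
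\]
The first identity in \eqref{e:CR} gives $\partial_rU\,\partial_ru=-\partial_rU\dv v$. When we substitute $v=Ub$, the two terms $\partial_rU\,(b\cdot\nabla_yU)$ cancel, as they do in a Jacobian:
\[
\nabla_yU\cdot\partial_rv-\partial_rU\dv v=U\,\Gamma,\qquad \Gamma:=\nabla_yU\cdot\partial_rb-\partial_rU\dv b .
\]
Consequently
\begin{equation}\label{e:jac}
\av{U^{-1-\delta}\,\nabla U\cdot\nabla u}=\av{U^{-\delta}\Gamma},\qquad |\Gamma|\leq\sqrt d\,|\nabla U|\,|\nabla b| .
\end{equation}

4. Since $\alpha|\nabla U|^2=\nabla U\cdot\nabla u-U\,\nabla U\cdot\nabla\alpha$, we have
\begin{align*}
-\Delta(uU^{-\delta})&=2\delta U^{-1-\delta}\,\nabla U\cdot\nabla u-\delta(1+\delta)U^{-1-\delta}\alpha|\nabla U|^2\\
&=\delta(1-\delta)U^{-1-\delta}\,\nabla U\cdot\nabla u+\delta(1+\delta)U^{-\delta}\,\nabla U\cdot\nabla\alpha .
\end{align*}
We apply \eqref{e:jac}, and then the Cauchy--Schwarz inequality with \eqref{e:en1} and \eqref{e:en2}:
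\[
-I[\Delta(uU^{-\delta})]\leq\delta\sqrt{d+4}\;I\Big[U^{-\delta}|\nabla U|\big(|\nabla\alpha|^2+|\nabla b|^2\big)^{1/2}\Big]\leq\sqrt{(d+4)\delta}.
\]
By \eqref{e:green}, the left-hand side equals $\av f\av F^{-\delta}-\av{fF^{-\delta}}$. As $\av f\leq1$ and $1-\av F^{-\delta}\leq1-2^{-\delta}\leq\delta$, it follows that
\begin{equation}\label{e:key}
\av{f(1-F^{-\delta})}\leq\delta+\sqrt{(d+4)\delta}.
\end{equation}

5. Let $a=\av{\1_A}$. The claim is trivial if $a=0$ or $a>\ex^{-8}$. Otherwise take $\delta=2/\log(1/a)\leq1/4$. The factor $1-F^{-\delta}$ is nonnegative, and it exceeds $1/2$ where $f>\ex^{1/\delta}$. Hence \eqref{e:key} gives
\[
\av{f\1_A}\leq\ex^{1/\delta}a+2\av{f(1-F^{-\delta})}\leq\sqrt a+2\delta+2\sqrt{(d+4)\delta}\leq C\ell(a).\qedhere
\]
\end{proof}

To pass to the lattice we need the Fourier transform $\hat q(\xi)=\sum_yq(y)\ex^{-\ii\xi\cdot y}$. Put $\sigma(\xi)=\sum_{j=1}^d(2-2\cos\xi_j)$, and let $\lambda\in(0,1]$ solve $\lambda+\lambda^{-1}=2+\sigma(\xi)$. The function $\lambda^x\ex^{-\ii\xi\cdot y}$ is harmonic for the simple random walk and bounded on $\{x\geq0\}$. Optional stopping gives $\hat q(\xi)=\lambda$. Solving the quadratic equation, we find
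\begin{equation}\label{e:qhat}
\frac1{1-\hat q(\xi)}=\frac12+\sqrt{\frac14+\frac1{\sigma(\xi)}}\qquad\text{if }\sigma(\xi)\neq0 .
\end{equation}
Let $\mbT_N=\mbZ^d/N\mbZ^d$, let $e_1,\dots,e_d$ be the unit vectors of $\mbZ^d$, and put $D_jg(y)=g(y)-g(y-e_j)$. Functions on $\mbT_N$ are identified with periodic functions on $\mbZ^d$.

\begin{cor}\label{c:lattice}
Let $f\geq0$ and $v_1,\dots,v_d$ be real functions on $\mbT_N$ such that $f-q*f=\sum_jD_jv_j$. Then for every $A\subseteq\mbT_N$,
\[
\sum_{y\in A}f(y)\leq C\sum_{y\in\mbT_N}\Big(f(y)+\sum_{j=1}^d|v_j(y)|\Big)\;\ell\Big(\frac{\#A}{N^d}\Big).
\]
\end{cor}

\begin{proof}
Fix a Schwartz function $\varphi\geq0$ on $\mbR^d$ such that $\varphi\geq1$ on $[-\frac12,\frac12]^d$ and $\hat\varphi$ is supported in $\{|\xi|<1\}$. One can take $\varphi=\psi^2$, where $\hat\psi$ is a suitable smooth, even, nonnegative bump near the origin.

For $0<|\xi|\leq1$, put
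\[
\Theta(\xi):=\frac{|\xi|}{1-\hat q(\xi)}=\frac{|\xi|}2+\sqrt{\frac{|\xi|^2}4+\frac{|\xi|^2}{\sigma(\xi)}} .
\]
In polar coordinates $\xi=t\vartheta$, the function $\sigma(\xi)/|\xi|^2$ is smooth and positive on $[0,1]\times S^{d-1}$, and it equals $1$ at $t=0$. The same is then true of $\Theta$. Therefore
\begin{equation}\label{e:symb}
|\partial^\nu(\Theta-1)(\xi)|\leq C_\nu|\xi|^{1-|\nu|},\qquad 0<|\xi|\leq 1,
\end{equation}
for every multi-index $\nu$. Define $k_j$ by
\[
\hat k_j(\xi)=\hat\varphi(\xi)\,\Theta(\xi)\int_0^1\ex^{-\ii t\xi_j}\,\di t .
\]
The function $k_j$ is real, and we claim that it belongs to $L^1(\mbR^d)$. If $\Theta$ is replaced by $1$, we get a Schwartz function. We split the remainder by a smooth dyadic partition of unity. After dilation by $2^i$, the piece supported in $|\xi|\asymp2^{-i}$ has a fixed support, and by \eqref{e:symb} each of its derivatives is $O(2^{-i})$. So its inverse Fourier transform has $L^1$-norm $O(2^{-i})$. Summation over $i$ proves the claim.

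Now define on $\mbT$
\[
\tilde f(x)=\sum_{y\in\mbZ^d}f(y)\varphi(x-y),\qquad V_j(x)=\sum_{y\in\mbZ^d}v_j(y)k_j(x-y).
\]
Their Fourier coefficients at $\xi\in\frac{2\pi}N\mbZ^d$ are $\hat\varphi\hat f$ and $\hat k_j\hat v_j$, where $\hat f(\xi)=N^{-d}\sum_{y\in\mbT_N}f(y)\ex^{-\ii\xi\cdot y}$ and similarly for $\hat v_j$. Thus $\tilde f$ and $V_j$ are trigonometric polynomials. For $0<|\xi|<1$,
\[
\sum_j\ii\xi_j\hat k_j\hat v_j=\hat\varphi\,\Theta\sum_j(1-\ex^{-\ii\xi_j})\hat v_j=\hat\varphi\,\Theta\,(1-\hat q)\hat f=|\xi|\,\hat\varphi\hat f .
\]
For the other $\xi$, the first and the last expression both vanish. Hence $(-\Delta)^{1/2}\tilde f=\dv V$. Moreover,
\[
\av{\tilde f}=\|\varphi\|_{L^1}N^{-d}\sum_{\mbT_N}f,\qquad\av{|V_j|}\leq\|k_j\|_{L^1}N^{-d}\sum_{\mbT_N}|v_j|,
\]
and $\tilde f\geq f(y)\geq 0$ on $y+[-\frac12,\frac12)^d$. It remains to apply Theorem \ref{t:ui} to the set $A+[-\frac12,\frac12)^d$.
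\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We first construct an admissible measure, then prove a law of large numbers for the jumps, and finally identify the scaling limit.

\begin{prp}\label{p:exist}
Under \emph{\textbf{A}$_{\rm mom}$} there is an admissible measure $\bQ$ that satisfies \eqref{e:modulus} and $\int J\,\di\bar\bQ<\infty$.
\end{prp}

Let $B_N=\{0,\dots,N-1\}^d$, which we identify with $\mbT_N$. Fix $\omega$ such that $J(\theta_y\omega)<\infty$ for all $y$; this holds almost surely. Consider the following chain on $B_N\times\{-,+\}$. From $(y,s)$, run $Z$ under $\P^\omega_{(s0,y)}$ and move to $(Y(\tau_1)\bmod N,\,s_1)$. Let $\pi=\pi_N^\omega$ be the Ces\`aro limit of the laws of this chain started at $(0,+)$. It is a stationary law and depends measurably on $\omega$. Let $\bar\pi$ be its marginal on $B_N$.

\begin{lem}\label{l:torus}
There are random variables $T_N$ such that $\sup_N\bE T_N^2$ is bounded in terms of $d$, $p$ and $\bE\exp(J^p)$, and
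\[
\bar\pi_N^\omega(A)\leq T_N(\omega)\,\ell(\#A/N^d)\qquad\text{for all }A\subseteq B_N .
\]
\end{lem}

\begin{proof}
1. Put $M=\sum_{y\in B_N}\bar\pi(y)J(\theta_y\omega)<\infty$. Sample $(y,s)$ from $\pi$, and then $(h,w)$ from $\kappa(\theta_y\omega,s;\cdot)$. Let $\mu_k(y')$ be the probability that $|h|=k$ and $y+w\equiv y'\pmod N$, and let $\mu=\sum_{k\geq1}\mu_k$. Stationarity gives $\bar\pi=\sum_kq_k*\mu_k$. Define
\[
f:=\sum_{k\geq1}(q_1+\dots+q_k)*\mu_k .
\]
Then $f\geq\bar\pi$, the total mass of $f$ is the mean of $|h|$, and
\[
f-q*f=\sum_{k\geq 1}(q_1-q_{k+1})*\mu_k=q*(\mu-\bar\pi).
\]
The function $\mu-\bar\pi$ is the mean of $\1_{\{y+w\}}-\1_{\{y\}}$. We telescope this difference along a shortest lattice path, using $\1_{\{x\}}-\1_{\{x+e_j\}}=D_j\1_{\{x\}}$. This gives $\mu-\bar\pi=\sum_jD_jv_j^0$, where $\sum_j\sum_{\mbT_N}|v^0_j|$ is at most the mean of $|w|_1$. Corollary \ref{c:lattice} with $v_j=q*v^0_j$ now yields
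\begin{equation}\label{e:piM}
\bar\pi(A)\leq C_0M\,\ell(\#A/N^d),\qquad C_0=C_0(d).
\end{equation}

2. The same inequality bounds $M$. Put $E_N=N^{-d}\sum_{y\in B_N}\exp(J(\theta_y\omega)^p)\geq 1$. If $t^p\geq2\log E_N$, then the set $A_t=\{y\in B_N\colon J(\theta_y\omega)>t\}$ satisfies $\#A_t/N^d\leq\ex^{-t^p/2}$. Hence $\bar\pi(A_t)\leq\sqrt2\,C_0M\,t^{-p/2}$. Since $p>2$, we can choose $t_0=t_0(d,p)$ with $\sqrt2\,C_0\int_{t_0}^\infty t^{-p/2}\,\di t\leq1/2$. For $T=\max\{t_0,(2\log E_N)^{1/p}\}$ we obtain
\[
M=\int_0^\infty\bar\pi(A_t)\,\di t\leq T+\frac M2 .
\]
So $M\leq2T$. By Jensen's inequality, $\bE T^2\leq t_0^2+1+2\log\bE\exp(J^p)$. In view of \eqref{e:piM}, we can take $T_N=2C_0T$.
\end{proof}

\noindent\emph{Proof of Proposition \ref{p:exist}.}
Define probability measures $\bQ_N$ on $\bar\Omega$ by
\[
\int g\,\di\bQ_N=\bE\sum_{y\in B_N}\sum_s\pi^\omega_N(y,s)\,g(\theta_y\omega,s).
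\]
For $A\in\mathcal F$, put $a_N(\omega)=N^{-d}\sum_{y\in B_N}\1_A(\theta_y\omega)$, so that $\bE a_N=\bP(A)$. Lemma \ref{l:torus}, the Cauchy--Schwarz inequality and the concavity of $\ell^2$ give
\[
\bar\bQ_N(A)\leq\bE[T_N\ell(a_N)]\leq(\bE T_N^2)^{1/2}\,\ell(\bP(A))\leq C\ell(\bP(A)).
\]
Thus the $\bQ_N$ have uniformly integrable densities with respect to the product of $\bP$ and the counting measure. By the Dunford--Pettis theorem, along a subsequence $\int g\,\di\bQ_N\to\int g\,\di\bQ$ for all bounded measurable $g$, where $\bQ$ is a probability measure. It satisfies \eqref{e:modulus}. Since $\bP(J>t)\leq\ex^{-t^p}\bE\exp(J^p)$ and $p>2$, we also have
\[
\int J\,\di\bar\bQ\leq C\int_0^\infty\ell(\bP(J>t))\,\di t<\infty .
\]

It remains to check invariance. Let $|g|\leq1$. The reduction modulo $N$ has no effect when $Y(\tau_1)\in B_N$. So the stationarity of $\pi_N^\omega$ implies
\[
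\Big|\int(\Pi g-g)\,\di\bQ_N\Big|\leq2\,\bE\sum_{y,s}\pi^\omega_N(y,s)\,\P^\omega_{(s0,y)}\big(Y(\tau_1)\notin B_N\big).
\]
Put $\varepsilon_R(\omega,s)=\P^\omega_{(s0,0)}(|Y(\tau_1)|>R)$. The sites of $B_N$ within distance $R$ of its complement make up a fraction at most $2dR/N$ of $B_N$. By Lemma \ref{l:torus}, for $N\geq2dR$ the right-hand side is at most
\[
2\,\bE T_N\;\ell(2dR/N)+2\int\varepsilon_R\,\di\bQ_N .
\]
Let $N\to\infty$ along the subsequence, and then $R\to\infty$. Since $\varepsilon_R\downarrow0$, we get $\int\Pi g\,\di\bQ=\int g\,\di\bQ$.\hfill$\Box$

\begin{prp}\label{p:lln}
Under the assumptions of Theorem \ref{t:main}, the admissible measure $\bQ$ is unique, and $\bar\bQ$ is equivalent to $\bP$. Let $G$ be a real measurable function such that $G\geq0$ or $\bE_\bQ|G|<\infty$. Then for $\bP$-almost every $\omega$ and every initial state $z$,
\begin{equation}\label{e:lln}
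\frac1n\sum_{k<n}G(\bar\omega_k,h_k,w_k)\to\bE_\bQ G\qquad\P^\omega_z\text{-a.s.}
\end{equation}
\end{prp}

\begin{proof}
1. We claim that if $\bQ$ is admissible and $\bQ(\Omega\times\{s\})>0$, then $\bQ(\,\cdot\times\{s\})$ is equivalent to $\bP$. This step does not use \textbf{A}$_{\rm perm}$. Suppose that $\bP(A)>0$ and $\bQ(A\times\{s\})=0$. Then $\Pi\1_{A\times\{s\}}=0$ $\bQ$-a.e. By ergodicity, almost every $\omega$ has a shift in $A$. Since all $q_k(y)$ are positive, it follows that $\Pi\1_{\Omega\times\{s\}}=0$ $\bQ$-a.e. Hence $\bQ(\Omega\times\{s\})=0$, which proves the claim.

By symmetry we may assume that $p_+(\omega):=\kappa(\omega,-;\{h>0\})$ is positive with positive probability. If an admissible $\bQ$ charges the side $-$, then by the claim
\[
\bQ(\Omega\times\{+\})\geq\int p_+(\omega)\,\bQ(\di\omega\times\{-\})>0 .
\]
So every admissible measure charges the side $+$ and is equivalent to $\bP$ there. In particular, no two admissible measures are mutually singular.

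2. Let $\bQ$ be admissible. Sample $(\omega,s)$ from $\bQ$ and start $Z$ at $(s0,0)$. Then the sequence $(\bar\omega_k,h_k,w_k)_{k\geq0}$ is stationary. We show by the standard argument that it is ergodic.

Let $\mathcal E$ be a shift invariant event, and let $g(\bar\omega)$ be its probability given $\bar\omega_0=\bar\omega$. By the Markov property, $g(\bar\omega_k)$ is a martingale that converges to $\1_{\mathcal E}$. By stationarity it takes only the values $0$ and $1$, so it is constant in $k$. If $B=\{g=1\}$ had $0<\bQ(B)<1$, then $\bQ(\cdot\,|B)$ and $\bQ(\cdot\,|\bar\Omega\setminus B)$ would be mutually singular admissible measures. This contradicts step 1, so $\mathcal E$ is trivial.

Birkhoff's theorem and step 1 now give \eqref{e:lln} for $\bP$-almost every $\omega$ and $z=(+0,0)$. By shift invariance of $\bP$, it holds for all $z=(+0,y)$ simultaneously. The limit in \eqref{e:lln} determines $\bQ$, so $\bQ$ is unique.

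3. To cover all initial states, it suffices to show that the walk reaches the side $+$. More precisely, we show that
\[
g(\omega):=\P^\omega_{(-0,0)}(s_k=-\text{ for all }k)
\]
vanishes almost surely. For both sides $s$, let $\kappa'(\omega,s;\cdot)$ be the law of $(-|h|,w)$ under $\kappa(\omega,-;\cdot)$, and let $\Pi'$ be the corresponding operator. Proposition \ref{p:exist} gives an admissible measure $\bQ'$ for $\kappa'$. It is carried by $\Omega\times\{-\}$, and by step 1 it is equivalent to $\bP$ there. Regard $g$ as a function on $\bar\Omega$ that does not depend on the side. The Markov property gives
\[
\Pi'g(\omega)-g(\omega)=\sum_{h>0}\sum_{w,y}\kappa(\omega,-;h,w)\,q_h(y)\,g(\theta_{w+y}\omega)\geq0 .
\]
The left-hand side has zero integral with respect to $\bQ'$, so it vanishes $\bP$-a.s. Hence for almost every $\omega$ with $p_+(\omega)>0$ we have $g(\theta_y\omega)=0$ for all $y$. The latter event is shift invariant and has positive probability, so it has probability one. The strong Markov property completes the proof.
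\end{proof}

\noindent\emph{Proof of Theorem \ref{t:main}.}
Part (i) is contained in Propositions \ref{p:exist} and \ref{p:lln}. For (ii), fix $\omega$ such that \eqref{e:lln} holds for $|h|$, $h$ and the coordinates of $w$, and fix the initial state. We separate the steps made on and off the membrane, as in the one-dimensional theory \cite{Pil}.

1. Let $\zeta_1,\zeta_2,\dots$ be the successive increments of $Z$ made from points outside $H$. Let $\epsilon_i$ be the sign of $X$ just before the step $\zeta_i$, and let $\zeta_i^{(1)}$ be the first coordinate of that step. Put
\[
S(n)=\sum_{i\leq n}\zeta_i,\qquad R(n)=\sum_{i\leq n}\epsilon_i\zeta_i^{(1)},\qquad R^*(n)=\max_{0\leq i\leq n}(-R(i)),\qquad\Sigma(j)=\sum_{k<j}|h_k| .
\]
By the strong Markov property, $S$ is a simple random walk, $R$ has the law of its first coordinate, and $(S,R)$ is a martingale with bounded increments. With $n'=n-K(n)$ we have
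\begin{equation}\label{e:dec}
Z(n)=Z(0)+S(n')+\sum_{k<K(n)}(h_k,w_k),\qquad|X(n)|=|X(0)|+R(n')+\Sigma(K(n)).
\end{equation}
Use the second identity at all times up to $n$, where $|X|\geq0$, and at the last visit to $H$ before $n$, where $|X|=0$. This gives
\begin{equation}\label{e:skor}
\Sigma\big((K(n)-1)\vee0\big)\leq R^*(n')\leq\Sigma(K(n))+|X(0)| .
\end{equation}
Since $\Sigma(j)\geq j$, we get $K(n)\leq1+R^*(n)$. Thus $K_n(t)$ is tight for each $t$.

2. By \eqref{e:lln}, for every constant $C$, almost surely
\[
\max_{j\leq C\sqrt n}\Big|\sum_{k<j}(|h_k|,h_k,w_k)-j\,\bE_\bQ(|h|,h,w)\Big|=o(\sqrt n).
\]
Let $S_n$, $R_n$, $R_n^*$ be the processes $S$, $R$, $R^*$ rescaled in the same way as $X_n$. By Donsker's theorem they are tight with continuous limits. As $K([nt])/n\to0$ in probability, the replacement of $[nt]'$ by $[nt]$ in their arguments is negligible. Therefore \eqref{e:dec} and \eqref{e:skor} imply
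\begin{equation}\label{e:approx}
K_n\,\bE_\bQ|h|=R_n^*+o(1),\qquad(X_n,Y_n)=S_n+(\gamma,c)R_n^*+o(1),\qquad|X_n|=R_n+R_n^*+o(1).
\end{equation}
Here the errors tend to zero in probability, uniformly on bounded time intervals.

3. Let $(W,B)$ be a subsequential limit of $\sqrt m\,(S_n,R_n)$. Second moments are bounded on bounded intervals, so $(W,B)$ is a continuous martingale in its own filtration. By Donsker's theorem and L\'evy's characterization, each of $W=(W_X,W_Y)$ and $B$ is a standard Brownian motion in this filtration. Put $\Lambda(t)=\max_{t'\leq t}(-B(t'))$. By \eqref{e:approx}, along the subsequence $\sqrt m\,(X_n,Y_n,K_n)$ converges to $(X^*,Y^*,\Lambda/\bE_\bQ|h|)$, where
\[
X^*=W_X+\gamma\Lambda,\qquad Y^*=W_Y+c\Lambda,\qquad|X^*|=B+\Lambda .
\]
The process $\Lambda$ increases only when $B+\Lambda=0$, that is, when $X^*=0$. So Tanaka's formula with $\sgn0=0$ reads
\[
|X^*(t)|=\int_0^t\sgn X^*\,\di W_X+L(t),
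\]
where $L$ is the symmetric local time of $X^*$ at zero. Comparing the parts of finite variation, we find $\Lambda=L$. Hence $(X^*,Y^*)$ solves \eqref{e:limit}. By the uniqueness theorem of \cite{HS}, all subsequential limits have the law stated in (ii).\hfill$\Box$

\section{A membrane with polynomially integrable slides}\label{s:heavy}

One might expect $\bE J<\infty$ to be enough for Theorem \ref{t:main}. However, bounded slides can steer the walker to a sparse set of sites, and large slides placed on that set then dominate the motion.

\begin{thm}\label{t:heavy}
Let $m\geq3$ and $1<\nu<\infty$. There is a membrane satisfying \emph{\textbf{A}$_{\rm erg}$}, \emph{\textbf{A}$_{\rm perm}$} and $\bE J^\nu<\infty$ such that, for almost every $\omega$ and every $z$, $|Y(n)|/\sqrt n\to\infty$ in $\P^\omega_z$-probability.
\end{thm}

\begin{proof}
Let $\nu'=\nu/(\nu-1)$, and fix $\beta\in(1/\nu',1)$. In this proof $C$ may depend on $\beta$ and $d$. Let $\Omega$ be the group of $2$-adic integers with its Haar measure, and let $\theta_y\omega=\omega+y_1$. This action is ergodic. From both sides all jumps will have $h=+1$, so \textbf{A}$_{\rm perm}$ holds.

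Let $\eta$ be the first coordinate of a random vector with law $q$. Put $\chi(j)=\P(\eta>j)$ and $Q\psi(x)=\E\psi(x+\eta)$. By \eqref{e:qhat} we have $1-\hat q(\xi)\leq|\xi|$. The truncation inequality for characteristic functions then gives $\chi(j)\leq C/(1+j)$ for $j\geq0$.

1. For $k\geq1$ and $x\in\mbZ$, define
\[
\psi_k(x)=\big(1+\dist(x,2^k\mbZ)\big)^{-\beta},\qquad v_k(x)=\sum_{j\geq0}\chi(j)\big(\psi_k(x-j)-\psi_k(x+1+j)\big).
\]
We claim that the series converges and that, uniformly in $k$,
\begin{equation}\label{e:flux}
|v_k|\leq C\psi_k,\qquad Q\psi_k-\psi_k=v_k(\cdot-1)-v_k .
\end{equation}
Put $D=1+\dist(x,2^k\mbZ)\leq2^k$. The sum of $\psi_k$ over any $n\leq2^k$ consecutive integers is at most $Cn^{1-\beta}$. We split the series into three parts.
\begin{itemize}
\item For $j<D/4$, the difference in the series is $O((1+j)D^{-1-\beta})$. These terms contribute $O(D^{-\beta})$.
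\item For $D/4\leq j<2^k$, the block $2^i\leq j<2^{i+1}$ contributes $O(2^{-i\beta})$. The total is $O(D^{-\beta})$.
\item As a function of $j$, the difference has period $2^k$ and mean zero, so its partial sums are $O(2^{k(1-\beta)})$. Since $\chi$ decreases to zero, Abel summation shows that the part $j\geq2^k$ converges and is $O(2^{-k\beta})=O(D^{-\beta})$.
\end{itemize}
This proves the bound in \eqref{e:flux}. The identity follows by summation by parts from the symmetry of $\eta$.

2. We regard $\psi_k$ and $v_k$ as functions on $\Omega$ through the residue modulo $2^k$, and put
\[
\mu=\sum_{k\geq1}k^{-2}2^{k\beta}\psi_k,\qquad v=\sum_{k\geq1}k^{-2}2^{k\beta}v_k,\qquad\rho=Q\mu .
\]
Since $\bE\psi_k\leq C2^{-k\beta}$, we have $\bE\rho=\bE\mu<\infty$. Almost surely,
\[
\rho\geq\P(\eta=0)\,\mu>0,\qquad\mu(\cdot\pm1)\leq2\mu,\qquad|v|\leq C\mu,\qquad\rho-\mu=v(\cdot-1)-v .
\]
Also $\mu\geq k^{-2}2^{k\beta}$ with probability at least $2^{-k}$. As $\beta\nu'>1$, neither $\mu$ nor $\rho$ belongs to $L^{\nu'}(\bP)$.

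We construct a bounded slide that carries the density $\rho$ to $\mu$. Let $n_0$ be a large integer, and put $\rho_i=\rho+\frac i{n_0}(\mu-\rho)\geq\P(\eta=0)\,\mu$ for $0\leq i\leq n_0$. Write $v=v^+-v^-$ for the decomposition into positive and negative parts. Consider the step that moves $\omega$ to $\omega+1$ and to $\omega-1$ with the respective probabilities
\[
\frac{v^-(\omega)}{n_0\rho_i(\omega)}\qquad\text{and}\qquad\frac{v^+(\omega-1)}{n_0\rho_i(\omega)},
\]
and otherwise leaves $\omega$ in place. If $n_0$ is large enough, these probabilities add up to at most $1$. The step carries the density $\rho_i$ to $\rho_i+(v-v(\cdot-1))/n_0=\rho_{i+1}$. Perform the steps $i=0,\dots,n_0-1$ in turn, and let the slide be the total displacement times $e_1$. On the exceptional null set let the slide be zero.

This membrane has bounded $J$, so Theorem \ref{t:main} applies to it. The slide carries $\rho$ to $\mu$, and the following excursion carries $\mu$ to $Q\mu=\rho$. By uniqueness, $\di\bar\bQ/\di\bP=\rho/\bE\rho$.

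3. Since $\rho\notin L^{\nu'}(\bP)$ and $\bE\rho<\infty$, there is an integer-valued $g\geq0$ with $\bE g^\nu<\infty$ and $\bE[g\rho]=\infty$. Add $g(\omega)e_2$ to the slide; this is possible because $d\geq2$. The new membrane has $\bE J^\nu<\infty$. The shifts ignore the coordinate $y_2$. Hence the new walk can be obtained from the walk of step 2 by adding
\[
e_2\sum_{k<K(n)}g(\theta_{Y(\tau_k)}\omega)
\]
to $Y(n)$. For the walk of step 2, $Y(n)/\sqrt n$ is tight, and $K(n)/\sqrt n$ converges in law to $L(1)/\sqrt m$, which is a.s.\ positive. By \eqref{e:lln}, the averages of $g(\theta_{Y(\tau_k)}\omega)$ tend to infinity almost surely. The assertion follows.
\end{proof}

We do not know the optimal condition between polynomial moments and \textbf{A}$_{\rm mom}$, or whether polynomial moments suffice for $m=2$.

\end{document}
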